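# The two lowest continuous K-groups of a non-archimedean analytic space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings are commutative and Tate rings are complete. Let $A$ be a Tate ring with ring of definition $A_0$ and pseudo-uniformiser $\varpi\in A_0$. Morrow's continuous K-theory [Mo] is the pro-spectrum
$$K^{\rm cont}(A)=\{K(A)\sqcup_{K(A_0)}K(A_0/\varpi^m)\}_m .$$
It extends to analytic spaces by descent. Its homotopy groups $K_i^{\rm cont}$ are pro-abelian groups. We write $\widehat K=\lim K^{\rm cont}$ and $\widehat K_i=\pi_i\widehat K$.

### 1.1. Best previous results

Kerz–Strunk–Tamme [KStT] proved Weibel's conjecture for noetherian schemes. Kelly–Saito–Tamme [KeST] extended the vanishing to non-noetherian schemes, using valuative dimension.

Let $X$ be a quasi-compact quasi-separated (qcqs) rigid space of dimension $d$ over a complete *discretely valued* field. Kerz [Ke] for affinoids, and Dahlhausen [D] in general, proved vanishing of $K^{\rm cont}_i(X)$ for $i<-d$ and polydisc invariance for $i\le -d$. Dahlhausen also proved
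$$K^{\rm cont}_{-d}(X)\cong H^d(X,\mathbb Z)$$
when $d\ge2$ or $X$ has an algebraic formal model. He conjectured it without this restriction [D, Conj. 8.1].

Since then, Andreychev [A] has proved descent for $\widehat K$ on analytic adic spaces, using Efimov's continuity theorem. I also recall a recent preprint of Dahlhausen–Yaylali–Zhou [DYZ] proving Nisnevich descent and a Weibel vanishing theorem for continuous K-theory. I could not check its hypotheses. All references here are from memory.

### 1.2. Results

Let $X$ be any qcqs analytic adic space. We assume neither a base field nor a noetherian condition. Identifying points with the same rank-one generalisation gives a quotient map $q:X\to X^B$ onto a compact Hausdorff space [FK, Ch. 0, §2.3]. For $X=\operatorname{Spa}(A,A^+)$ with $A$ Tate, $X^B$ is the Berkovich spectrum $\mathcal M(A)$. Call $X$ *good* if each fibre of $q$ lies in a Tate affinoid open.

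Fix $d\ge 0$ and assume **one** of the following.

* **(K)** $X$ has Krull dimension $\le d$. Put $T=X$ and $p=\mathrm{id}$.
* **(B)** $X$ is good and $X^B$ has covering dimension $\le d$. Put $T=X^B$ and $p=q$.

In both cases $H^*(T,\mathbb Z)=H^*(X,\mathbb Z)$ (see §5). A qcqs rigid space of dimension $d$ over any non-archimedean field satisfies (K), and its admissible topos is that of its adic space [Hu2, 1.1.11, 1.8.6].

Let $t=(t_1,\dots,t_n)$ with $n\ge0$. Write $K^{\rm cont}(\mathbf B^n_X)$ for the global sections of the sheaf with value $K^{\rm cont}(\mathcal O(U)\langle t\rangle)$ on Tate affinoids $U$ (see §4). This is $K^{\rm cont}(X\times\mathbf B^n)$ whenever that product is an adic space. Put
$$\mathcal G_n=p_*\big(\mathcal O_X\langle t\rangle^\times\big),\qquad \pi_s^j(T)=\pi_{-j}\Gamma(T,\mathbb S_T),$$
where $\mathbb S_T$ is the constant sheaf on the sphere spectrum. Thus $\pi^j_s$ is stable cohomotopy.

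**Theorem A.** *Assume (K) or (B). There are rank maps $\mathrm{rk}_j:\widehat K_{-j}(\mathbf B^n_X)\to H^j(T,\mathbb Z)$, compatible with pullback from $X$, with the following properties.*

1. *The map $\widehat K_i(\mathbf B^n_X)\to K^{\rm cont}_i(\mathbf B^n_X)$ is an isomorphism of pro-groups for $i\le -d$ and an epimorphism for $i=1-d$.*

2. *These groups vanish for $i<-d$, and $\mathrm{rk}_d$ is bijective. Hence*
$$K^{\rm cont}_{-d}(X)\cong K^{\rm cont}_{-d}(\mathbf B^n_X)\cong H^d(X,\mathbb Z).$$

3. *There is an exact sequence*
$$\widehat K_{2-d}(\mathbf B^n_X)\xrightarrow{\rm rk}H^{d-2}(T,\mathbb Z)\xrightarrow{\delta}H^d(T,\mathcal G_n)\to\widehat K_{1-d}(\mathbf B^n_X)\xrightarrow{\rm rk}H^{d-1}(T,\mathbb Z)\to0 .$$
*Here $\delta$ is reduction mod $2$, followed by $Sq^2$, followed by the map induced by $\mathbb Z/2\to\mathcal G_n$, $1\mapsto-1$. The extension is the pushout*
$$\widehat K_{1-d}(\mathbf B^n_X)\cong \pi_s^{d-1}(T)\oplus_{H^d(T,\mathbb Z/2)}H^d(T,\mathcal G_n).$$

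4. *For $0\le j<d$, the cokernel of $\mathrm{rk}_j$ is killed by $N_{d-j}=\prod_{s=1}^{d-j-1}|\pi_s\mathbb S|$.*

5. *Suppose $X$ is a rigid space of dimension $\le d$ over a non-archimedean field with pseudo-uniformiser $\varpi$. Take $T=X$, and let $\mathfrak X$ be an admissible formal model. Then*
$$K^{\rm cont}_{1-d}(\mathbf B^n_X)\cong\Big\{\operatorname{coker}\big(H^d(\mathfrak X,1+\varpi^m\mathcal O_{\mathfrak X}\langle t\rangle)\to\widehat K_{1-d}(\mathbf B^n_X)\big)\Big\}_m,$$
*where the maps pass through $H^d(X,\mathcal G_n)$.*

For rings, even sheafiness can be dropped.

**Theorem B.** *Let $A$ be any Tate ring such that $\mathcal M(A)$ has covering dimension $\le d$. Then, compatibly with $A\to A\langle t\rangle$,*
$$K^{\rm cont}_{i}(A\langle t\rangle)=0\quad(i<-d),\qquad K^{\rm cont}_{-d}(A\langle t\rangle)\cong H^d(\mathcal M(A),\mathbb Z).$$
*For $0\le j<d$ there is a rank map $K^{\rm cont}_{-j}(A\langle t\rangle)\to H^j(\mathcal M(A),\mathbb Z)$ with cokernel killed by $N_{d-j}$.*

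The ranges are optimal.

**Theorem C.** *Let $k$ be a non-archimedean field.*

1. *For every $d\ge0$ there is a projective rigid $k$-space $X$ of dimension $d$ such that $K^{\rm cont}_{1-d}(X)$ is not constant, $\mathrm{rk}_{d-1}$ is not injective, and $K^{\rm cont}_{1-d}(X)\to K^{\rm cont}_{1-d}(\mathbf B^1_X)$ is not an isomorphism.*
2. *If the residue characteristic is not $2$, then for every $d\ge4$ there is a reduced $k$-affinoid of dimension $d$ with $\delta\ne0$. Thus $\mathrm{rk}_{d-2}$ need not be surjective.*

For $d\le 3$ one has $\delta=0$, since $Sq^2$ vanishes in degrees below $2$. For example, every affinoid surface has an exact sequence
$$0\to H^2(X,\mathcal O^\times)\to K^{\rm cont}_{-1}(X)\to H^1(X,\mathbb Z)\to0 .$$

### 1.3. What is new

Theorem A(1)–(2) under (K) contains the main theorem of [D] and proves its Conjecture 8.1, over every non-archimedean field. This part may overlap with [DYZ]. To my knowledge, the following go beyond all earlier work.

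* **The next K-group is computed.** Parts (3) and (5) determine degree $1-d$, including the extension, the failure of polydisc invariance and, for rigid spaces, the pro-structure. This is new already over $\mathbb Q_p$, as is the nonzero Steenrod obstruction in Theorem C(2).
* **Covering dimension replaces Krull dimension, for every Tate ring.** The gain can be infinite. For the ring $A$ of bounded sequences in $\mathbb C_p$, the space $\mathcal M(A)=\beta\mathbb N$ has dimension $0$. Every $\operatorname{Spa}(A,A^+)$ has infinite Krull dimension, because a nonprincipal ultrapower of $\mathcal O_{\mathbb C_p}$ has an infinite chain of primes containing $p$.

The proof computes stalks on the analytic space itself and uses no rh-cohomology. Combining connectivity of stalks with a dimension bound is a familiar strategy for schemes [KM, KStT]. The passage to completed residue fields is in the spirit of the finitary sheaves of [S].

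## 2. Quoted results

$K$ denotes nonconnective K-theory. As in [D], pro-spectra are regarded in $\mathcal P=\mathrm{Pro}(\mathbf{Sp}^+)$, where $\mathbf{Sp}^+$ consists of the bounded-above spectra. "Weak" refers to passage to $\mathcal P$. For uniformly bounded-below towers, weak equivalences are detected on pro-homotopy groups. We write $R/\!/a$ for a derived quotient.

Besides classical facts about $K_i$ for $i\le1$ [W, Chs. II–III], we use the following.

**(Q1)** [TT] K-theory satisfies Zariski descent on qcqs schemes and commutes with filtered colimits of rings. If $R\to R'$ induces $R/\!/\varpi\simeq R'/\!/\varpi$, then $K(R\text{ on }\varpi)\simeq K(R'\text{ on }\varpi)$. The same holds for derived schemes and animated rings. For the last assertion, both categories of perfect complexes with support are generated by the Koszul complex, with the same endomorphisms.

**(Q2)** [LT, Thm. 2.32] Consider a weakly cartesian square of towers of connective ring spectra, with initial corner $R_m$, middle corners $R'_m,S_m$ and final corner $S'_m$. If $\{R'_m\otimes_{R_m}S_m\}\to\{S'_m\}$ is a weak equivalence, then the K-theory square is weakly cartesian.

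**(Q3)** (Thomason's blow-up formula, in derived form [Kh].) Let $\widetilde S$ be the blow-up of $S=\operatorname{Spec}\mathbb Z[u,v]$ in $(u,v)$. For animated $\mathbb Z[u,v]$-algebras $R$ there is a natural cofibre sequence
$$K(R)\to K(\widetilde S\times^L_S\operatorname{Spec}R)\to K(R\otimes^L_{\mathbb Z[u,v]}\mathbb Z).$$

**(Q4)** [KM, Thm. 3.3] For a valuation ring $V$, the spectrum $K(V)$ is connective and $K(V)\simeq K(V[t])$.

**(Q5)** Let $T$ be spectral of Krull dimension $\le d$, or compact Hausdorff of covering dimension $\le d$. Its sheaf $\infty$-topos has homotopy dimension $\le d$, by [CM, Thm. 3.12] and [L, Thm. 7.2.3.6] respectively. Consequently, if the homotopy sheaves of a sheaf of spectra $\mathcal F$ vanish below degree $r$, then $\Gamma(T,\mathcal F)$ is $(r-d)$-connective.

## 3. Tate rings in low degrees

For a qcqs derived scheme $Y$ over $\mathbb Z[\varpi]$, put
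$$F_m(Y)=K(Y[1/\varpi])\sqcup_{K(Y)}K(Y/\!/\varpi^m)=\operatorname{cofib}\big(K(Y\text{ on }\varpi)\to K(Y/\!/\varpi^m)\big).$$
Let $F(Y)=\{F_m(Y)\}_m\in\mathcal P$, so that $K^{\rm cont}(A)=F(A_0)$.

**Lemma 3.1.**

(a) *Each $F_m$ satisfies Zariski descent, commutes with filtered colimits of rings, and inverts ring maps that are equivalences after $/\!/\varpi$.*

(b) *If a power of $\varpi$ kills the homotopy groups of the fibre $J$ of $R\to R'$, then $F(R)\simeq F(R')$.*

*Proof.* Part (a) is (Q1). For (b), consider the square with corners $R$, $R'$, $R/\!/\varpi^m$, $R'/\!/\varpi^m$. Its total fibres form the tower $\cdots\xrightarrow{\varpi}J\xrightarrow{\varpi}J$, which is weakly zero. The tensor condition in (Q2) holds at each level. So the K-theory square is weakly cartesian. Since also $R[1/\varpi]\simeq R'[1/\varpi]$, the claim follows. ∎

Rings of definition form a directed set, and a continuous map of Tate rings sends each ring of definition into some ring of definition. Thus (b) recovers the fact from [KSaT] that $K^{\rm cont}(A)$ is a functor of $A$ alone. There is a natural *unit map* $\mathbb S\to K(\mathbb Z)\to K(A)\to\widehat K(A)$.

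The next lemma is essentially contained in [KSaT, §5].

**Lemma 3.2.** *For $i\le0$, the tower $\pi_iF_m(A_0)$ has bijective transition maps. For $i=1,2$, the map $K_i(A)\to\pi_iF_m(A_0)$ is surjective. There is a natural decomposition*
$$\pi_1F_m(A_0)=A^\times/(1+\varpi^mA_0)\ \oplus\ SK_1(A).$$
*Consequently $\widehat K_i(A)=K_i^{\rm cont}(A)=\pi_iF_1(A_0)$ for $i\le0$, and $\widehat K_1(A)=K_1(A)$.*

*Proof.* The fibre of $F_{m+1}(A_0)\to F_m(A_0)$ is the relative K-theory of a nilpotent ideal, so it is $1$-connective. This gives the first claim.

The fibre of $K(A)\to F_m(A_0)$ is $K(A_0,\varpi^mA_0)$. The ideal $\varpi^mA_0$ lies in the Jacobson radical. Hence the relative $K_0$ vanishes and the relative $K_1$ is $1+\varpi^mA_0$, which injects into $K_1(A)$. The long exact sequence gives the claims for $i=1,2$.

All the towers $\pi_iF_m(A_0)$ with $i\le2$ therefore have surjective transition maps. The last sentence follows from the Milnor sequence and $A^\times=\lim_m A^\times/(1+\varpi^mA_0)$. ∎

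**Lemma 3.3.** *Let $H$ be a complete non-archimedean field. Then $\widehat K(H\langle t\rangle)$ is connective, $\widehat K_0(H\langle t\rangle)=\mathbb Z\cdot1$, and $SK_1(H\langle t\rangle)=0$.*

*Proof.* Let $V=H^\circ$, with residue field $\kappa$. By Lemma 3.1(a) and (Q4),
$$F_1(V\langle t\rangle)\simeq F_1(V[t])\simeq K(H)\sqcup_{K(V)}K\big((V/\varpi)[t]\big).$$
The reduction of $(V/\varpi)[t]$ is $\kappa[t]$, and $K_{\le0}$ and $SK_1$ are nil-invariant. So the three spectra on the right are connective with $\pi_0=\mathbb Z\cdot 1$, and $K_1((V/\varpi)[t])$ consists of units.

By Mayer–Vietoris, the pushout is connective with $\pi_0=\mathbb Z\cdot1$, and its $\pi_1$ is generated by $H^\times$ and $(V/\varpi)[t]^\times$. The latter units lift to $V\langle t\rangle$. So $\pi_1$ is generated by units of $H\langle t\rangle$. Now apply Lemma 3.2. ∎

**Lemma 3.4.** *Let $(A_\alpha)$ be a directed system of Tate rings with compatible continuous maps to a complete non-archimedean field $H$. Assume:*

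(i) *the union of the images is dense in $H$;*

(ii) *each $a\in A_\alpha$ with $|a|_H<1$ becomes power-bounded in some $A_\beta$.*

*Then $\operatorname{colim}\widehat K(A_\alpha\langle t\rangle)$ is connective with $\pi_0=\mathbb Z\cdot1$, and $\operatorname{colim}SK_1(A_\alpha\langle t\rangle)=0$.*

*Proof.* After passing to a cofinal subsystem, fix a common pseudo-uniformiser $\varpi$. Consider pairs $(\alpha,D)$, where $D\ni\varpi$ is a ring of definition of $A_\alpha$. They form a directed set, and
$$R:=\operatorname{colim}_{(\alpha,D)}D=\operatorname{colim}_\alpha A_\alpha^\circ,\qquad R[1/\varpi]=\operatorname{colim}_\alpha A_\alpha .$$
Let $H_0\subset H^\circ$ be the closure of the image of $R$. By (i) and (ii) it contains $H^{\circ\circ}$. So it is a ring of definition of $H$, though not necessarily a valuation ring.

The map $R/\varpi\to H_0/\varpi$ is surjective by density. Suppose $r\in R$ maps into $\varpi H_0$. Choose $s\in R$ with $|r/\varpi-s|_H<1$. By (ii), $r/\varpi-s\in R$, so $r\in\varpi R$. Hence $R/\varpi\cong H_0/\varpi$.

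Both rings are $\varpi$-torsion-free, so Lemma 3.1(a) gives
$$\operatorname{colim}F_1(D\langle t\rangle)\simeq\operatorname{colim}F_1(D[t])\simeq F_1(R[t])\simeq F_1(H_0\langle t\rangle).$$
By Lemma 3.2, $\pi_iF_1$ computes $\widehat K_i$ for $i\le0$, and $SK_1$ is a natural direct summand of $\pi_1F_1$. Lemma 3.3 finishes the proof. ∎

## 4. Descent

Descent is known in several forms [Mo, A, DYZ]. We prove the form we need.

**Proposition 4.1.** *The functor $\operatorname{Spa}(A,A^+)\mapsto K^{\rm cont}(A\langle t\rangle)$ on sheafy Tate affinoids extends uniquely to a $\mathcal P$-valued sheaf on analytic adic spaces. Its value on a qcqs space is represented by a tower.*

*Proof.* We first treat the cover $\{|f|\le1\}\cup\{|f|\ge1\}$ for $f\in A$. Let $B_1,B_2,B_{12}$ be the rings of the two members and of their intersection. Replace $\varpi$ by a power so that $g=\varpi f\in A_0$. Put
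$$P_1=A_0[z],\qquad P_2=A_0[z^{-1}],\qquad P_{12}=A_0[z^{\pm1}],$$
$$h_1=h_{12}=\varpi z-g,\qquad h_2=\varpi-gz^{-1}.$$
Then $B_\nu$ is the quotient of $\widehat P_\nu[1/\varpi]$ by the closure of $(h_\nu)$. The image $D_\nu$ of $\widehat P_\nu$ is a ring of definition of $B_\nu$.

*Step 1: an estimate.* We claim there is $c$ such that
$$a\in\widehat P_\nu[1/\varpi],\quad h_\nu a\in\widehat P_\nu\quad\Longrightarrow\quad\varpi^ca\in\widehat P_\nu. \tag{4.1}$$
It suffices to treat $\nu=12$. Write $a=\sum a_jz^j$ and $(z-f)a=\sum b_jz^j$. Then $b_j=a_{j-1}-fa_j\in\varpi^{-1}A_0$. Telescoping gives
$$a_j=\sum_{i\ge0}f^ib_{j+1+i}\ \text{ in }B_1,\qquad a_j=-\sum_{i\ge0}f^{-i-1}b_{j-i}\ \text{ in }B_2 .$$
So every $a_j$ maps into $\varpi^{-1}(D_1\times D_2)$. By sheafiness, $A\to B_1\times B_2$ is a topological embedding. The preimage of this set is therefore bounded, which proves (4.1).

By (4.1) and scaling, multiplication by $h_\nu$ on $\widehat P_\nu[1/\varpi]$ is injective with closed image. Moreover $\varpi^c$ kills the kernel of the surjection $\widehat P_\nu/h_\nu\to D_\nu$. Lemma 3.1 now gives equivalences, compatible with restriction,
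$$F((P_\nu/h_\nu)[t])\simeq F((\widehat P_\nu/h_\nu)[t])\simeq F(D_\nu[t])\simeq K^{\rm cont}(B_\nu\langle t\rangle).$$

*Step 2: a blow-up.* Let $Y$ be the derived base change of $\widetilde S$ along $\mathbb Z[u,v]\to A_0[t]$, $(u,v)\mapsto(\varpi,g)$. Its two standard charts and their intersection have the rings $(P_\nu/h_\nu)[t]$.

By (Q3), the cofibre of $F(A_0[t])\to F(Y)$ is $F(A_0[t]\otimes^L_{\mathbb Z[u,v]}\mathbb Z)$. This vanishes by Lemma 3.1(b) with $R'=0$. Zariski descent on $Y$ gives
$$K^{\rm cont}(A\langle t\rangle)\simeq K^{\rm cont}(B_1\langle t\rangle)\times_{K^{\rm cont}(B_{12}\langle t\rangle)}K^{\rm cont}(B_2\langle t\rangle).$$

*Step 3: globalisation.* These two-member covers are stable under pullback. Together with the empty cover of $\emptyset$, they generate the topology on Tate affinoids, by Tate's reduction [KL, §2.4]. So our functor is a sheaf on affinoids.

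An open subspace of an affinoid has a cover whose finite intersections are all affinoid. Any analytic adic space has a cover whose finite intersections are all open in affinoids. Two applications of the comparison lemma [Ho, Lemma C.3] give the unique extension.

On a qcqs space, the value is built from affinoid values by finitely many pullbacks. Objects represented by towers are closed under pullbacks. ∎

Let $\widehat{\mathcal K}_n$ denote the resulting sheaf of spectra $U\mapsto\widehat K(\mathbf B^n_U)$.

## 5. The local structure

We use the following property of analytic points. If $x$ specialises the rank-one point $\xi$, then
$$|a(\xi)|<|b(\xi)|\quad\Longrightarrow\quad|a(x)|<|b(x)|. \tag{5.1}$$

**Lemma 5.1.** *Let $A$ be a Tate ring, not necessarily sheafy. Each fibre $Z=q^{-1}(\xi)$ in $\operatorname{Spa}(A,A^+)$ has a fundamental system of rational neighbourhoods.*

*Proof.* Normalise rank-one points by $|\varpi|=1/2$. If $x\notin Z$, some $f\in A$ has different absolute values at $\xi$ and $q(x)$. After replacing $f$ by $f^a\varpi^b$ with suitable $a\geq 1$ and $b\in\mathbb Z$, the number $1$ lies strictly between these values. By (5.1), one of $\{|f|\le1\}$ and $\{|f|\ge1\}$ contains $Z$ and misses $x$.

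So $Z$ is an intersection of rational subsets. By compactness of the constructible topology, every open neighbourhood of $Z$ contains a finite intersection of them. ∎

Now assume (K) or (B). For $y\in T$, choose a Tate affinoid $V$ containing $Z=p^{-1}(y)$. The map $p$ is closed, since in case (B) it goes from a quasi-compact space to a Hausdorff space. Hence, using Lemma 5.1 in case (B), every sheaf $\mathcal F$ on $X$ satisfies
$$(p_*\mathcal F)_y=\operatorname*{colim}_{Z\subset U\subset V,\ U\text{ rational}}\mathcal F(U). \tag{5.2}$$

In particular, continuity of cohomology for spectral spaces gives $(R^jp_*\mathbb Z)_y=H^j(\bigcap U,\mathbb Z)$. The space $\bigcap U$ is irreducible, so $Rp_*\mathbb Z=\mathbb Z$. Thus $H^*(T,\mathbb Z)=H^*(X,\mathbb Z)$.

**Proposition 5.2.** *The unit map $\mathbb S_T\to p_*\widehat{\mathcal K}_n$ is an isomorphism on homotopy sheaves in degrees $\le0$. The determinant identifies $\pi_1(p_*\widehat{\mathcal K}_n)$ with $\mathcal G_n$, and the generator of $\pi_1\mathbb S$ maps to $-1$.*

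*Proof.* Let $\xi$ be the common rank-one generalisation of the points of $Z$, and let $H$ be its completed residue field. We check that the rings $\mathcal O(U)$ in (5.2) satisfy the hypotheses of Lemma 3.4.

(i) Fractions $a/b$ with $a,b\in\mathcal O(V)$ and $b(\xi)\ne0$ are dense in $H$. For large $N$, the rational subset $\{|\varpi^N|\le|b|\}$ contains $Z$ by (5.1), and $b$ is invertible on it.

(ii) Suppose $a\in\mathcal O(U)$ and $|a(\xi)|<1$. Then the rational subset $\{|a|\le1\}\subset U$ contains $Z$ by (5.1), and $a$ is power-bounded on it.

Lemma 3.4 gives the first claim.

The presheaf $\mathcal O\langle t\rangle$ is a sheaf on affinoids because $\mathcal O$ is a sheaf of topological rings. By Lemma 3.2, the determinant therefore defines a map $\pi_1(p_*\widehat{\mathcal K}_n)\to\mathcal G_n$. On stalks it is surjective, with kernel $\operatorname{colim}SK_1(\mathcal O(U)\langle t\rangle)=0$.

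Finally, it is classical that $\pi_1\mathbb S\to K_1(\mathbb Z)=\{\pm1\}$ is an isomorphism. ∎

## 6. Proof of Theorem A

### Parts (2), (3) and (4)

Put $\mathcal F=p_*\widehat{\mathcal K}_n$. By Proposition 5.2, $\tau_{\le0}\mathcal F=\mathbb Z$. Define the rank maps by taking global sections of $\mathcal F\to\tau_{\le0}\mathcal F$. They are normalised by the unit, so they are compatible with $\widehat{\mathcal K}_0\to\widehat{\mathcal K}_n$. For $T=X$ they come from a truncation of sheaves on the site of all analytic adic spaces, so they are natural in $X$.

By (Q5), $\Gamma(T,\mathcal F)$ is $(-d)$-connective and $\Gamma(T,\tau_{\ge1}\mathcal F)$ is $(1-d)$-connective. This proves (2) for $\widehat K$. The statement for $K^{\rm cont}$ will follow from (1).

Likewise $\Gamma(T,\tau_{\ge2}\mathcal F)$ is $(2-d)$-connective. Hence
$$\pi_{1-d}\Gamma(T,\tau_{\ge1}\mathcal F)=H^d(T,\mathcal G_n).$$
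In the same way, $\pi_{1-d}\Gamma(T,\tau_{\ge1}\mathbb S_T)=H^d(T,\mathbb Z/2)$. The unit map thus gives a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
H^{d-2}(T,\mathbb Z)&\to&H^d(T,\mathbb Z/2)&\to&\pi_s^{d-1}(T)&\to&H^{d-1}(T,\mathbb Z)&\to&0\\
\|&&\downarrow&&\downarrow&&\|\\
H^{d-2}(T,\mathbb Z)&\xrightarrow{\delta}&H^d(T,\mathcal G_n)&\to&\widehat K_{1-d}(\mathbf B^n_X)&\to&H^{d-1}(T,\mathbb Z)&\to&0 .
\end{array}$$
The lower row continues to the left with $\mathrm{rk}_{d-2}$. The upper row is Steenrod's classical sequence. Its first map is the first $k$-invariant of $\mathbb S$, namely $Sq^2$ composed with reduction mod $2$. This identifies $\delta$.

The pushout of the middle square surjects onto $\widehat K_{1-d}(\mathbf B^n_X)$, by exactness. Suppose that $(a,b)\in\pi_s^{d-1}(T)\oplus H^d(T,\mathcal G_n)$ maps to zero. Then $a$ comes from $H^d(T,\mathbb Z/2)$, so in the pushout we may assume $a=0$. Now $b=\delta u$ for some $u$. Since $Sq^2\bar u$ dies in $\pi_s^{d-1}(T)$, the class of $(0,b)$ is zero. This proves (3).

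For (4), the obstruction to lifting a class in $\pi_{-j}\Gamma(T,\tau_{\le s-1}\mathbb S_T)$ to $\tau_{\le s}\mathbb S_T$ lies in $H^{j+s+1}(T,\pi_s\mathbb S)$. This group is killed by $|\pi_s\mathbb S|$. So for $u\in H^j(T,\mathbb Z)$, the class $N_{d-j}u$ lifts to $\tau_{\le d-j-1}\mathbb S_T$.

The remaining obstruction to lifting to $\mathbb S_T$ lies in $\pi_{-j-1}\Gamma(T,\tau_{\ge d-j}\mathbb S_T)$, which vanishes by (Q5). Applying the unit map shows that $N_{d-j}u$ is a rank.

### Part (1)

An inverse limit alone does not detect whether a tower is pro-zero. We use a criterion of Emmanouil [E]. Below, $\bigoplus M$ is a countably infinite direct sum of copies of $M$.

**Lemma 6.1.** *Let $(M_m)$ be a tower of abelian groups. If $\lim M_m=0$ and $\lim^1\bigoplus M_m=0$, then $(M_m)$ is pro-zero.*

*Proof.* Fix $r$, and let $I_m$ be the image of $M_m$ in $M_r$ for $m\ge r$. Choose $x_m\in M_m$, with image outside $I_{m+1}$ whenever $I_m\ne I_{m+1}$. Write $x_me_m\in\bigoplus M_m$ for $x_m$ placed in coordinate $m$.

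Since $\lim^1$ vanishes, there are $y_m\in\bigoplus M_m$ with $y_m-y_{m+1}=x_me_m$ in $\bigoplus M_m$. The $m$-th coordinate of $y_r$ is then congruent to $x_m$ modulo $I_{m+1}$. As $y_r$ has finite support, the $I_m$ stabilise.

So the tower is Mittag-Leffler. The limit then surjects onto each stable image, so the stable images are zero. ∎

Define an exact functor $\Phi:\mathcal P\to\mathbf{Sp}$ by
$$\Phi(\{E_\lambda\})=\operatorname{cofib}\Big(\bigoplus\lim_\lambda E_\lambda\to\lim_\lambda\bigoplus E_\lambda\Big).$$
The presheaf $U\mapsto\Phi(K^{\rm cont}(\mathbf B_U^n))$ on quasi-compact opens of $X$ satisfies Mayer–Vietoris and vanishes on $\emptyset$. It therefore defines a sheaf $\mathcal C$ on the spectral space $X$.

Let $U$ be a Tate affinoid. By Lemma 3.2, the homotopy towers of $K^{\rm cont}(\mathbf B^n_U)$ are constant in degrees $\le0$ and have surjective transitions in degree $1$. By the Milnor sequence, the map defining $\Phi$ is bijective on $\pi_i$ for $i\le0$. Thus $\mathcal C(U)$ is $1$-connective. By (5.2) and (Q5), $\mathcal C(X)$ is $(1-d)$-connective.

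Represent $K^{\rm cont}(\mathbf B_X^n)$ by a tower $(E_m)$, and put $C_m=\operatorname{cofib}(\lim_r E_r\to E_m)$. Then
$$\lim C_m=0,\qquad\lim\bigoplus C_m=\mathcal C(X).$$
For $i\le1-d$, the Milnor sequences give
$$\lim\pi_iC_m=0,\qquad{\lim}^1\bigoplus\pi_iC_m\subset\pi_{i-1}\mathcal C(X)=0 .$$
By Lemma 6.1, $\{\pi_iC_m\}$ is pro-zero for $i\le1-d$. The long exact sequence of pro-groups proves (1).

### Part (5)

The space underlying $\mathfrak X$ is noetherian and spectral, of dimension $\le d$. By Lemma 3.1(a), the assignment $\operatorname{Spf}A_0\mapsto F_m(A_0\langle t\rangle)$ defines a Zariski sheaf $\mathcal F_m$ on $\mathfrak X$. By Mayer–Vietoris, the tower $\{\mathcal F_m(\mathfrak X)\}$ represents $K^{\rm cont}(\mathbf B_X^n)$.

Let $\mathrm{sp}:X\to\mathfrak X$ be the specialisation map, and put
$$\mathcal N_m=\operatorname{fib}(\mathrm{sp}_*\widehat{\mathcal K}_n\to\mathcal F_m).$$
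By Lemma 3.2, $\mathcal N_m$ is $1$-connective with $\pi_1\mathcal N_m=1+\varpi^m\mathcal O_{\mathfrak X}\langle t\rangle$. So (Q5) gives exact sequences, compatible in $m$,
$$H^d(\mathfrak X,1+\varpi^m\mathcal O_{\mathfrak X}\langle t\rangle)\to\widehat K_{1-d}(\mathbf B^n_X)\to\pi_{1-d}\mathcal F_m(\mathfrak X)\to0 .$$
The map $\mathrm{sp}^*\mathcal N_m\to\widehat{\mathcal K}_n$ factors through $\tau_{\ge1}\widehat{\mathcal K}_n$, and on $\pi_1$ it is the natural map of units. Hence the first arrow is the one stated in (5). ∎

## 7. Proof of Theorem B

The structure presheaf of $A$ need not be a sheaf. We replace $\widehat{\mathcal K}_n$ by a colimit of sheaves on noetherian approximations. The dimensions of these approximations may be unbounded, but they do not enter the argument.

Write $A_0=\bigcup R_\alpha$ as the union of its finitely generated subrings containing $\varpi$. Put $A_\alpha=\widehat R_\alpha[1/\varpi]$. This Tate ring has a noetherian ring of definition, so it is sheafy [Hu1, Thm. 2.2]. Let $X_\alpha$ and $X$ be the adic spectra of $A_\alpha$ and $A$, taken with respect to the integral closures of $\widehat R_\alpha$ and $A_0$.

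A point of $X$ is a valuation on $A=\bigcup R_\alpha[1/\varpi]$ that is $\le1$ on $A_0$ and such that each nonzero value $|a|$ exceeds some $|\varpi|^m$. The same description applies to $X_\alpha$ and $R_\alpha[1/\varpi]$. The conditions concern one element at a time, so $X=\lim X_\alpha$ as spectral spaces.

It follows that quasi-compact opens of $X$, and inclusions between them, descend to some $X_\alpha$. Rational subsets descend to rational subsets.

For a quasi-compact open $U\subset X$, define
$$\mathcal E(U)=\operatorname*{colim}_{(\alpha,W)}\widehat K(\mathbf B^n_W),$$
where $W\subset X_\alpha$ runs over the quasi-compact opens whose preimage contains $U$. The index set is directed. If $U$ is the preimage of $U_\alpha\subset X_\alpha$, then the preimages $U_\beta\subset X_\beta$ for $\beta\ge\alpha$ are cofinal. Hence $\mathcal E$ satisfies Mayer–Vietoris and defines a sheaf on $X$, with a unit map.

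For $i\le0$, Lemmas 3.1(a) and 3.2 give
$$\pi_i\mathcal E(X)=\operatorname{colim}_\alpha\pi_iF_1(R_\alpha[t])=\pi_iF_1(A_0[t])=K_i^{\rm cont}(A\langle t\rangle). \tag{7.1}$$

Let $\xi\in\mathcal M(A)$ have completed residue field $H$. Since $q$ is closed, Lemma 5.1 shows that
$$(q_*\mathcal E)_\xi=\operatorname*{colim}_{(\alpha,W)}\widehat K(\mathcal O(W)\langle t\rangle).$$
Here $W\subset X_\alpha$ runs over the *rational* subsets whose preimage contains $q^{-1}(\xi)$.

The rings $\mathcal O(W)$ map compatibly to $H$ and satisfy the hypotheses of Lemma 3.4. For (i), any $a,b\in A$ with $b(\xi)\ne0$ come from some $A_\alpha$. The fraction $a/b$ is defined on $W=\{|\varpi^N|\le|b|\}$, which belongs to the system for large $N$ by (5.1). For (ii), if $a\in\mathcal O(W)$ and $|a|_H<1$, then $\{|a|\le1\}\subset W$ also belongs to the system by (5.1).

Thus $\mathbb S_{\mathcal M(A)}\to q_*\mathcal E$ is an isomorphism on homotopy sheaves in degrees $\le0$. The proofs of Theorem A(2) and A(4) for $\widehat K$ used only this property and (Q5). They therefore apply to $q_*\mathcal E$, and (7.1) gives Theorem B. ∎

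## 8. Proof of Theorem C

**(1)** Let $X$ be the split square-zero thickening of $\mathbf P^d_k$ by $\omega=\mathcal O(-d-1)$. Let $\mathfrak X$ be the formal model given by the same construction over $k^\circ$. Then
$$\mathcal G_n=\mathcal O_{\mathbf P^d}\langle t\rangle^\times\times\omega\langle t\rangle,$$
and $-1$ lies in the first factor. Each monomial in $t$ gives a direct summand $\omega$ of the second factor.

By Theorem A(3), each monomial therefore gives a direct summand $H^d(\mathbf P^d,\omega)=k$ of $\widehat K_{1-d}(\mathbf B^n_X)$, killed by the rank. By A(5), the corresponding summand of $K^{\rm cont}_{1-d}(\mathbf B^n_X)$ is the non-constant tower $\{k/\varpi^mk^\circ\}_m$.

The monomial $1$ proves the first two assertions. The monomial $t_1$ proves the third.

**(2)** Let $\Delta$ be a finite triangulation of the iterated suspension $\Sigma^{d-4}\mathbb{CP}^2$. Then $H^d(\Delta,M)=M$ for every abelian group $M$. A generator $u$ of $H^{d-2}(\Delta,\mathbb Z)$ satisfies $Sq^2\bar u\ne0$.

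Take the unit polydisc with coordinates $x_v$ indexed by the vertices of $\Delta$. For each nonempty simplex $\sigma$, put
$$X_\sigma=\Big\{\sum_v x_v=1,\quad x_v=0\text{ for }v\notin\sigma\Big\}\cong\mathbf B^{\dim\sigma}.$$
Let $X$ be the reduced union of the $X_\sigma$. It is an affinoid of dimension $d$.

For each $x\in X$, the simplices $\sigma$ with $x\in X_\sigma$ are exactly those containing the support of $x$. They form a contractible poset. Checking on stalks gives $\mathbb Z_X\simeq\operatorname{holim}_\sigma\mathbb Z_{X_\sigma}$. Berkovich polydiscs are contractible [B, Ch. 6], so
$$R\Gamma(X,\mathbb Z)\simeq\operatorname{holim}_\sigma\mathbb Z\simeq R\Gamma(\Delta,\mathbb Z).$$

Suppose $u$ were in the image of $\mathrm{rk}_{d-2}$. By naturality, it would lift to $\pi_{2-d}\operatorname{holim}_\sigma\widehat K(X_\sigma)$.

By Lemmas 3.2 and 3.3, $\widehat K(X_\sigma)$ is connective, with $\pi_0=\mathbb Z$ and $\pi_1=\mathcal O(X_\sigma)^\times$. Compare this diagram with the constant diagram $\mathbb S$ through the unit map. The first obstruction to lifting $u$ is then the image of $Sq^2\bar u$ in $\lim^d_\sigma\mathcal O(X_\sigma)^\times$. So this image would vanish.

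Every unit on a polydisc is a constant times an element of $1+\mathcal O^{\circ\circ}$. Hence the diagram $\mathcal O(X_\sigma)^\times$ maps to the constant diagram $M=k^\times/(1+k^{\circ\circ})$. The obstruction maps to $-1\in M=H^d(\Delta,M)$, which is nontrivial because the residue characteristic is not $2$.

Therefore $u$ is not a rank, and $\delta(u)\ne0$ by Theorem A(3). ∎
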